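\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\rhoc}{\rho_{\mathrm{c}}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\dens}{\boldsymbol{\varrho}}

\begin{document}

\title[Macroscopic cycles: a short proof]{Macroscopic cycles in spatial random permutations: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Betz and Ueltschi showed that spatial random permutations with small cycle weights have macroscopic cycles exactly above a critical density, and they found the distribution of the cycle lengths. We derive their theorem from the recursion for the partition function. One first-moment argument covers all densities, without free energy, Laplace transforms or local limit theorems. It also applies when the critical density is infinite.
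}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60C05, 82B26.}
\end{quote}

\section{Introduction}

Random permutations of points in space arise in Feynman's description of the Bose gas \cite{Fey}, where condensation shows up as the formation of very long cycles. S\"ut\H o confirmed this picture for the ideal gas \cite{Suto1,Suto2}, and Betz and Ueltschi developed it into a family of probability models \cite{BU1,BU2}. A configuration consists of $N$ points $\bsx = (x_1,\dots,x_N)$ in a box of volume $V$, together with a permutation $\pi$ of these points. Its weight is $\e{-H(\bsx,\pi)}$, where
\begin{equation}
\label{energy}
H(\bsx,\pi) = \sum_{i=1}^N \xi(x_i - x_{\pi(i)}) + \sum_{j\geq1} \alpha_j r_j(\pi)
\end{equation}
and $r_j(\pi)$ counts the $j$-cycles of $\pi$.

This article is about the main result of \cite{BU2}, which is Theorem 3.5 there. It says that when the $\alpha_j$ are small, the short cycles can hold points only up to an explicit density $\rhoc$. At a density $\rho > \rhoc$ the excess goes into cycles whose length is of order $V$, and it is spread uniformly over the lengths between $0$ and $(\rho-\rhoc)V$.

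The original proof first establishes the thermodynamic limit and the equivalence of ensembles. It then passes to occupation numbers of Fourier modes, studies the zero mode by the Laplace transform method of Buffet and Pul\'e \cite{BP}, and estimates the remaining modes. Later articles obtain finer results, such as the Poisson--Dirichlet law, under various hypotheses. In \cite{BU3} the zero mode is handled more efficiently, but the occupation numbers remain and the two sides of $\rhoc$ need different arguments. Bogachev and Zeindler \cite{BZ}, for a related model, and Elboim and Peled \cite{EP} use saddle point and singularity analysis. For ideal Bose gases, K\"onig, Vogel and Zass \cite{KVZ} and Sun \cite{Sun} condition a Poisson process of loops on its exact total length. The shortest earlier argument that we know is S\"ut\H o's \cite[Section 2]{Suto3}. It concerns Gaussian jumps without cycle weights, and it takes the infinite volume free energy as known.

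We work with the ratio $Y_{N-j}/Y_N$ of partition functions, as do \cite{Suto3} and Chevallier and Krauth \cite{CK}. The theorem amounts to the statement that this ratio, as a function of $j/V$, tends to a step function. We split off the zero mode as in \cite{BU3}. What remains is a compound Poisson variable conditioned to be \emph{at most} $N$, an object that is familiar for the ideal gas, see e.g.\ \cite{CD}. Our observation is that its size bias identity, Eq.\ \eqref{key} below, survives this conditioning and gives a law of large numbers at every density in a few lines. This replaces both the thermodynamics and the study of occupation numbers. The idea of iterating a size bias inequality to bound a tail is taken from Arratia and Baxendale \cite{AB}. The recursion behind \eqref{key} appears, for the ideal gas, in \cite{Suto3}.

The statement of the theorem needs some care. The proof in \cite{BU2} uses two conditions, called \eqref{W} and \eqref{R} below, that are not printed in the theorem itself, and we make them explicit. They follow from the printed hypotheses when $\alpha_j \to 0$ and $d \geq 3$. Without either of them the statement is false.

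Section \ref{sec weights} recalls two elementary facts about permutations without spatial structure. Section \ref{sec spatial} defines the spatial model and states the theorem, which is proved in Section \ref{sec modes}. Appendix \ref{app Poisson} justifies two formulas that are evident for Gaussian jumps. Appendix \ref{app sharp}, which is not part of the proof, shows that \eqref{W} and \eqref{R} cannot be omitted.

\section{Random permutations with cycle weights}
\label{sec weights}

Nothing in this section is new. The recursion is usually attributed to Landsberg \cite{Lan}, and both lemmas are essentially in \cite[Section 2]{BU2}. We include their proofs.

\subsection{Setting and a recursion}

For a sequence $c = (c_j)_{j\geq1}$ of nonnegative numbers, let
\[
Z_n(c) = \frac1{n!} \sum_{\pi\in\caS_n} \prod_{j\geq1} c_j^{r_j(\pi)},
\]
with $Z_0(c)=1$, and $Z_n(c)=0$ for $n<0$.

\begin{lemma}\hfill
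\label{lem recursion}
\begin{itemize}
\item[(a)] $n Z_n(c) = \sum_{j\geq1} c_j Z_{n-j}(c)$.
\item[(b)] If $\pi \in \caS_n$ has probability proportional to $\prod_j c_j^{r_j(\pi)}$, the expected number of indices in $j$-cycles is $c_j Z_{n-j}(c)/Z_n(c)$.
\item[(c)] $Z_n(c+c') = \sum_{m\geq0} Z_m(c) Z_{n-m}(c')$.
\end{itemize}
\end{lemma}

\begin{proof}
A given index lies on $(n-1)!/(n-j)!$ different cycles of length $j$. The permutations that contain one of these cycles therefore contribute $\frac1n c_j Z_{n-j}(c)$ to $Z_n(c)$. This gives (a) and (b). By (a), the formal power series $G(z) = \sum_n Z_n(c) z^n$ satisfies $zG'(z) = G(z) \sum_j c_j z^j$. Hence
\begin{equation}
\label{gf}
\sum_{n\geq0} Z_n(c) z^n = \exp \sum_{j\geq1} \frac{c_j}j z^j,
\end{equation}
which implies (c).
\end{proof}

\subsection{The normalization for small weights}

From now on $\theta_j = \e{-\alpha_j}$ with $\alpha_j \in \bbR$, and $h_n = Z_n(\theta)$. The weights are called small if
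\begin{equation}
\label{W}
\sum_{j\geq1} \frac{|\theta_j-1|}j < \infty. \tag{W}
\end{equation}
By Kronecker's lemma, \eqref{W} implies that
\begin{equation}
\label{Kronecker}
\sum_{j\leq n} |\theta_j - 1| = o(n).
\end{equation}

\begin{lemma}
\label{lem h}
Under \eqref{W}, $h_n$ has a limit $h_\infty \in (0,\infty)$, and $B = \sup_{m,n\geq0} h_m/h_n$ is finite.
\end{lemma}

\begin{proof}
By \eqref{gf}, $(1-z) \sum_n h_n z^n = \exp \sum_j (\theta_j-1) z^j/j$. The coefficients of the right side are absolutely summable by \eqref{W}. Their partial sums are the $h_n$, so $h_n \to \exp \sum_j (\theta_j-1)/j$. Since every $h_n$ with $n\geq0$ is positive, $B$ is finite.
\end{proof}

\section{The spatial model}
\label{sec spatial}

\subsection{Setting and main result}

Throughout, $\e{-\xi}$ is a continuous probability density on $\bbR^d$ with nonnegative Fourier transform
\[
\e{-\eps(k)} = \int_{\bbR^d} \e{-2\pi \mathrm{i} k \cdot x} \e{-\xi(x)} \dd x.
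\]
Then $\eps(0)=0$, and $\inf_{|k|\geq\delta} \eps(k) > 0$ for every $\delta>0$. The critical density is
\[
\rhoc = \sum_{j\geq1} \theta_j \int_{\bbR^d} \e{-j\eps(k)} \dd k.
\]

Let $\Lambda$ be a cube of side $L$ and volume $V=L^d$, and let $\Lambda^* = \frac1L \bbZ^d$. We write $H_\Lambda$ for \eqref{energy} with $\xi$ replaced by its periodized version, $\e{-\xi_\Lambda(x)} = \sum_{y\in\bbZ^d} \e{-\xi(x-Ly)}$. The partition function is
\[
Y_N = \frac1{N!} \sum_{\pi\in\caS_N} \int_{\Lambda^N} \e{-H_\Lambda(\bsx,\pi)} \dd\bsx,
\]
and $E_{\Lambda,N}$ denotes expectation with respect to the density $\e{-H_\Lambda}/(N!\, Y_N)$. For this to make sense, the identity permutation must have finite weight. So it is understood that $\e{-\xi_\Lambda(0)} < \infty$ for all large $L$.

We fix $\rho>0$ and take $N = \lfloor \rho V \rfloor$. The density of points in cycles of length between $m$ and $n$ is
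\[
\dens_{m,n}(\pi) = \frac1V \sum_{m \leq j \leq n} j\, r_j(\pi).
\]
Finally, we need the Riemann sums for $\rhoc$ to behave well near the singularity at $k=0$:
\begin{equation}
\label{R}
\lim_{\delta\to0} \limsup_{V\to\infty} \frac1V \sum_{k\in\Lambda^*,\; 0<|k|<\delta} \frac1{\e{\eps(k)}-1} = 0. \tag{R}
\end{equation}

\begin{theorem}
\label{thm main}
Suppose that \eqref{W} holds. If $\rhoc<\infty$, suppose also that \eqref{R} holds. Put $\rho_0 = \max(0,\rho-\rhoc)$, and let $\eta = \eta(V)$ satisfy $\eta\to\infty$ and $\eta/V \to 0$. Then for every $s\geq0$,
\begin{align*}
&\lim_{V\to\infty} E_{\Lambda,N}(\dens_{1,\eta}) = \min(\rho,\rhoc) && \text{(microscopic cycles),} \\
&\lim_{V\to\infty} E_{\Lambda,N}(\dens_{\eta,V/\eta}) = 0 && \text{(mesoscopic cycles),} \\
&\lim_{V\to\infty} E_{\Lambda,N}(\dens_{\eta,sV}) = \min(s,\rho_0) && \text{(macroscopic cycles).}
\end{align*}
\end{theorem}

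These are the three conclusions of \cite[Theorem 3.5]{BU2}, where the case $\rhoc=\infty$ was left open. The hypotheses compare as follows.

\begin{itemize}
\item The condition printed there is $\sum_j |\alpha_j|/j < \infty$. It implies \eqref{W} whenever $(\alpha_j)$ is bounded below, and the introduction of \cite{BU2} specifies that $\alpha_j \to 0$. The original proof uses \eqref{W} through \cite[Theorem 2.1 and Corollary 2.5]{BU2}. For weights that are not bounded below, the printed condition is not enough (Example \ref{ex W}).

\item Condition \eqref{R} is used tacitly in the proof of \cite[Proposition 5.4 (b)]{BU2}. It holds if $\eps(k) \geq b|k|^\gamma$ near $0$ for some $b>0$ and $\gamma<d$, since the expression in \eqref{R} is then $O(\delta^{d-\gamma})$. In particular it always holds for $d\geq3$, because
\[
\eps(k) \geq 1 - \e{-\eps(k)} = \int (1 - \cos 2\pi k \cdot x)\, \e{-\xi(x)} \dd x \geq b|k|^2
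\]
for small $k$. In any dimension, given \eqref{W} and $\rhoc<\infty$, it is \emph{necessary} for the conclusion of the theorem (Proposition \ref{prop necessary}). So assuming it costs no generality.
\end{itemize}

\subsection{The weight of a cycle}

For fixed $\pi$, the integral of $\e{-H_\Lambda}$ over the positions is a product over the cycles. Unfolding the periodization and using Poisson summation, we find that a $j$-cycle contributes the factor
\begin{equation}
\label{cycle weight}
c_j = \theta_j V \sum_{y\in\bbZ^d} (\e{-\xi})^{*j}(Ly) = \theta_j \sum_{k\in\Lambda^*} \e{-j\eps(k)}.
\end{equation}
Thus $Y_n = Z_n(c)$, and $\pi$ is distributed as in Lemma \ref{lem recursion} (b). We separate the term $k=0$ by writing
\[
c_j = \theta_j + a_j, \qquad a_j = \theta_j u_j, \qquad u_j = \sum_{k\in\Lambda^*\setminus\{0\}} \e{-j\eps(k)}.
\]
For each fixed $j$ the Riemann sums converge,
\begin{equation}
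\label{Riemann}
\lim_{V\to\infty} \frac{u_j}V = \int_{\bbR^d} \e{-j\eps(k)} \dd k < \infty.
\end{equation}
Lemma \ref{lem Poisson} shows that \eqref{cycle weight} and \eqref{Riemann} need no further regularity of $\xi$. The only use of \eqref{R} is to sum \eqref{Riemann} over $j$.

\begin{lemma}
\label{lem sums}
In the setting of Theorem \ref{thm main} with $\rhoc<\infty$, we have
\[
\frac1V \sum_{j\geq1} a_j \to \rhoc \qquad\text{and}\qquad \frac1V \sum_{j\geq\eta} a_j \to 0.
\]
\end{lemma}

\begin{proof}
By \eqref{Riemann}, it suffices to show that $\limsup_V \frac1V \sum_{j>J} a_j \to 0$ as $J\to\infty$. With $q = \sup_{|k|\geq\delta} \e{-\eps(k)} < 1$, summing geometric series gives
\[
\frac1V \sum_{j>J} u_j \leq \frac1V \sum_{0<|k|<\delta} \frac1{\e{\eps(k)}-1} + \frac{q^J}{1-q}\, \frac{u_1}V.
\]
By \eqref{R}, this proves the claim with $u_j$ in place of $a_j$. The case $J=0$ also shows that $j u_j \leq \sum_i u_i \leq CV$ for large $V$, since $u_j$ is nonincreasing in $j$. Therefore $\frac1V \sum_{j>J} |a_j-u_j| \leq C \sum_{j>J} |\theta_j-1|/j$, which tends to $0$ by \eqref{W}.
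\end{proof}

\section{The nonzero Fourier modes}
\label{sec modes}

By Lemma \ref{lem recursion} (c), $Y_n = \sum_m Z_m(a)\, h_{n-m}$. Let $K$ be an auxiliary random variable with law
\[
\bbP(K=m) = \frac{Z_m(a)}{Z_0(a) + \dots + Z_N(a)}, \qquad m = 0,\dots,N.
\]
In the ideal Bose gas, $K$ is the number of particles outside the condensate. Recalling that $h_n=0$ for $n<0$, we get
\begin{equation}
\label{ratio}
Q_j := \frac{Y_{N-j}}{Y_N} = \frac{\bbE(h_{N-j-K})}{\bbE(h_{N-K})} \leq B\, \bbP(K \leq N-j).
\end{equation}
These ratios determine the expected densities, because Lemma \ref{lem recursion} (b) gives
\begin{equation}
\label{density}
E_{\Lambda,N}(\dens_{m,n}) = \frac1V \sum_{m\leq j\leq n} (\theta_j + a_j)\, Q_j.
\end{equation}

Now sum the recursion $m Z_m(a) = \sum_j a_j Z_{m-j}(a)$ over $m \leq x$. For every real $x \leq \rho V$ we obtain
\begin{equation}
\label{key}
\bbE(K 1_{K\leq x}) = \sum_{j\geq1} a_j\, \bbP(K \leq x-j).
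\end{equation}
This identity contains all that we need to know about $K$.

\begin{proposition}\hfill
\label{prop K}
\begin{itemize}
\item[(a)] Let $0 < r < r' < \rhoc$ and $r\leq\rho$. There is an integer $J$ such that, for all large $V$ and all $y\geq0$,
\[
\bbP(K \leq rV - y) \leq (r/r')^{\lfloor y/J \rfloor}.
\]
\item[(b)] In the setting of Theorem \ref{thm main} with $\rhoc<\infty$, $K/V$ converges in probability to $\rho_* = \min(\rho,\rhoc)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Riemann} there is a $J$ such that $a_1 + \dots + a_J \geq r'V$ for large $V$. Keeping only the terms $j\leq J$ in \eqref{key}, we find
\[
rV\, \bbP(K\leq x) \geq r'V\, \bbP(K \leq x-J) \qquad \text{for all } x \leq rV.
\]
Iteration gives (a).

For (b), use (a) with $r = \rho_*-\delta$ and $y = \delta V$. This shows that $\bbP(K/V \leq \rho_*-2\delta) \to 0$ for all small $\delta>0$, so $\bbE(\rho_* - K/V)_+ \to 0$. On the other hand, $K \leq \rho V$, and \eqref{key} with $x=N$ gives $\bbE(K) \leq \sum_j a_j$. Hence $\limsup \bbE(K/V) \leq \rho_*$ by Lemma \ref{lem sums}. It follows that
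\[
\bbE |K/V - \rho_*| = \bbE(K/V) - \rho_* + 2\, \bbE(\rho_* - K/V)_+ \longrightarrow 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\rhoc<\infty$. We start with the third claim. By \eqref{density} and the bound $0 \leq Q_j \leq B$,
\[
\biggl| E_{\Lambda,N}(\dens_{\eta,sV}) - \int_0^s Q_{\lceil tV \rceil}\, \dd t \biggr| \leq \frac BV \biggl( \eta + 1 + \sum_{j\leq sV} |\theta_j-1| + \sum_{j\geq\eta} a_j \biggr).
\]
The right side tends to $0$ by \eqref{Kronecker} and Lemma \ref{lem sums}.

Fix $t>0$. By Proposition \ref{prop K} (b), $(N - \lceil tV \rceil - K)/V \to \rho_0 - t$ in probability. If $t>\rho_0$, the inequality in \eqref{ratio} gives $Q_{\lceil tV \rceil} \to 0$. If $t<\rho_0$, both expectations in \eqref{ratio} tend to $h_\infty$ by Lemma \ref{lem h}, so $Q_{\lceil tV \rceil} \to 1$. By bounded convergence the integral tends to $\min(s,\rho_0)$, which is the third claim.

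The second claim follows because, for any $s>0$, we have $\dens_{\eta,V/\eta} \leq \dens_{\eta,sV}$ when $V$ is large. The first follows from $\dens_{1,\eta} = N/V - \dens_{\lfloor\eta\rfloor+1,\,\rho V}$ and the third claim for the function $\lfloor\eta\rfloor+1$.

Finally, let $\rhoc=\infty$. Proposition \ref{prop K} (a) with $r=\rho$ and $r'=2\rho$ gives $Q_j \leq B\, 2^{-\lfloor j/J \rfloor}$. By \eqref{W} and \eqref{Riemann}, $c_j \leq \theta_j (1+u_1) \leq CjV$ for large $V$. Hence
\[
E_{\Lambda,N}(\dens_{\eta,N}) \leq BC \sum_{j\geq\eta} j\, 2^{-\lfloor j/J \rfloor} \longrightarrow 0,
\]
which implies all three claims.
\end{proof}

\appendix

\section{Poisson summation and Riemann sums}
\label{app Poisson}

We use one standard fact \cite[Chapter I, Corollary 1.26]{SW}: if a continuous integrable function has a nonnegative Fourier transform, then this transform is integrable and the inversion formula holds. In particular, $\e{-\xi}$ is bounded and even. Fix $j\geq1$. Then $g = (\e{-\xi})^{*j}$ and $\widehat g = \e{-j\eps}$ are continuous, nonnegative and integrable, and each is the Fourier transform of the other.

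\begin{lemma}\hfill
\label{lem Poisson}
\begin{itemize}
\item[(a)] For every $L$, we have $V \sum_{y\in\bbZ^d} g(Ly) = \sum_{k\in\Lambda^*} \widehat g(k)$ in $[0,\infty]$.
\item[(b)] If $\e{-\xi_\Lambda(0)}<\infty$ for all $L \geq L_0$, then \eqref{Riemann} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_t$ be the convolution of $g$ with the Gaussian whose Fourier transform is $\e{-t|k|^2}$. The periodization of $g_t$ is continuous and has summable Fourier coefficients, so
\[
V \sum_y g_t(Ly) = \sum_k \widehat g(k)\, \e{-t|k|^2} \leq \sum_k \widehat g(k).
\]
As $t\to0$, Fatou's lemma gives one inequality in (a). The other follows by exchanging $(g,L)$ and $(\widehat g, 1/L)$.

Since $g(0) = \int \widehat g$, the claim (b) says that $\Phi(L) = \sum_{y\neq0} g(Ly)$ tends to $0$ as $L\to\infty$. We use the category argument of Croft and Kingman \cite{Kin}. For $L\geq L_0$ the series $\Phi(L)$ converges, by (a) and $\widehat g \leq \e{-\eps}$. Hence $\Phi(nL) \leq \sum_{|y|\geq n} g(Ly) \to 0$ along the integers $n$. Given $\delta>0$, the sets
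\[
\{ L \geq L_0 : \Phi(nL) \leq \delta \text{ for all } n\geq m \}, \qquad m = 1,2,\dots,
\]
therefore cover $[L_0,\infty)$. They are closed because $\Phi$ is lower semicontinuous. By Baire's theorem one of them contains an open interval $I$. Then $\Phi\leq\delta$ on $\bigcup_{n\geq m} nI$, and this union contains a half-line.
\end{proof}

\section{The two conditions cannot be omitted}
\label{app sharp}

\begin{proposition}
\label{prop necessary}
Suppose that \eqref{W} holds, and that the third claim of Theorem \ref{thm main} is true for some $\rho>\rhoc$ and all $s$. Then \eqref{R} holds.
\end{proposition}

\begin{proof}
Eqs \eqref{ratio}--\eqref{key} do not depend on \eqref{R}. Put $A(t) = \frac1V \sum_{j\leq tV} a_j$ and $F(x) = \bbP(K\leq xV)$. By \eqref{key},
\begin{equation}
\label{B1}
A(t)\, F(x-t) \leq \bbE\bigl( \tfrac KV 1_{K\leq xV} \bigr) \leq \rho F(x) \qquad (x\leq\rho).
\end{equation}
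By assumption,
\begin{equation}
\label{B2}
\frac1V \sum_{tV < j \leq t'V} \theta_j (1+u_j)\, Q_j \longrightarrow t'-t \qquad (0<t<t'\leq\rho_0).
\end{equation}

We first show that $\limsup_V A(t) \leq \rhoc$ for $0<t<\rho_0$. By Helly's theorem we may work along a subsequence on which $K/V$ converges in law to some $X$, $\bbE(h_{N-K})$ converges to some $D \in (0,\infty)$, and $1 + u_{\lceil tV \rceil} \to \phi(t) \in [1,\infty]$ for every $t>0$.

Two applications of \eqref{B1} give $Q_j \leq B F(\rho-t) \leq B\rho^2/A(t/2)^2$ for $j>tV$. Moreover, $A(t/2) \geq (t/2 - o(1))\, u_{\lceil tV \rceil}$ by \eqref{Kronecker}. If $\phi(t)$ were infinite, the left side of \eqref{B2} would therefore tend to $0$. So $\phi$ is finite on $(0,\rho_0)$. We can now pass to the limit in \eqref{B2}, using \eqref{Kronecker}, \eqref{ratio} and bounded convergence. The result is
\[
\phi(t)\, \bbP(X < \rho-t) = D/h_\infty \qquad \text{for almost every } t \in (0,\rho_0).
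\]
Both factors are nonincreasing, so both are constant. This means that $X$ has no mass in $(\rhoc,\rho)$, and that $\kappa = \bbP(X\leq\rhoc)$ is positive. The first inequality of \eqref{B1}, with $x \in (\rhoc+t,\rho)$, then gives $\kappa \limsup A(t) \leq \kappa\rhoc$, as required.

Now fix such a $t$ and let $n = \lfloor tV \rfloor$. By Fatou's lemma, the contribution of the modes $|k|\geq\delta$ to $A(t)$ has lower limit at least $\sum_j \theta_j \int_{|k|>\delta} \e{-j\eps(k)} \dd k$, which tends to $\rhoc$ as $\delta\to0$. The contribution of the other modes is thus negligible. Since $\theta_1 + \dots + \theta_m \geq bm$ for some $b>0$ and all $m$, summation by parts allows us to remove the factors $\theta_j$ from it:
\[
\lim_{\delta\to0} \limsup_{V\to\infty} \frac1V \sum_{0<|k|<\delta}\; \sum_{j=1}^n \e{-j\eps(k)} = 0.
\]
A single mode with $n\eps(k) \leq 1$ would contribute at least $n/(\mathrm{e}V)$, so there is none when $\delta$ is small and $V$ is large. Each inner sum is then at least $\frac12 (\e{\eps(k)}-1)^{-1}$, and \eqref{R} follows.
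\end{proof}

The next two examples satisfy the hypotheses printed in \cite[Theorem 3.5]{BU2}, but not its conclusion.

\begin{example}[Failure of \eqref{R}]
\label{ex R}
Let $d=1$ and $\alpha_j \equiv 0$. With $m_n = 16^n$ and positive integers $L_n$ to be chosen, put
\[
\e{-\eps(k)} = \e{-k^2} (1-\psi(k)), \qquad \psi(k) = \sum_{n\geq1} 2^{-n-1} \bigl( 1 - \cos^{2m_n}(\pi L_n k) \bigr).
\]
The function $1-\psi \geq \frac12$ is the Fourier transform of a probability measure on $\bbZ$, so $\e{-\xi}$ is a mixture of translates of a Gaussian. We have $k^2 + \psi \leq \eps \leq k^2 + 2\psi$, and the model is defined for every $L$ by Lemma \ref{lem Poisson} (a).

The mean of $\cos^{2m}$ is at most $m^{-1/2}$. By Markov's inequality, the set of $k \in [-1,1]$ with $\psi(k) < 2^{-n-2}$ has measure at most $4^{1-n}$. Hence $1/\psi$ is integrable on $[-1,1]$, and $\rhoc<\infty$ for any choice of the $L_n$.

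If each $L_n$ divides the next, the terms of index at least $n$ vanish at $k = 1/L_n$. Then $\eps(1/L_n) \leq L_n^{-2} (1 + \pi^2 \sum_{i<n} m_i L_i^2)$. When the $L_n$ grow fast enough, $L_n\, \eps(1/L_n) \to 0$, and the single term $k=1/L_n$ violates \eqref{R} along $L=L_n$. By Proposition \ref{prop necessary}, the conclusion of the theorem fails for every $\rho>\rhoc$.
\end{example}

\begin{example}[Failure of \eqref{W}]
\label{ex W}
Take Gaussian jumps in $d=3$. Let $\theta_j = j^{5/4}$ if $j$ is a power of $2$, and $\theta_j=1$ otherwise. Then $\sum_j |\alpha_j|/j$ and $\rhoc = \mathrm{const} \sum_j \theta_j j^{-3/2}$ are finite, and \eqref{R} holds. Since $c_j\geq1$ and $Z_n(1,1,\dots)=1$ for $n\geq0$, Lemma \ref{lem recursion} (c) shows that $Y_n$ is nondecreasing in $n$. If $V$ is a power of $2$ and $V<j<2V$, it follows that
\[
c_j Q_j \leq V^{-5/4}\, c_V Q_V \leq V^{-5/4} N.
\]
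Along these volumes, the expected density of points in cycles with length in $(V,\frac32 V]$ tends to $0$. For $\rho \geq \rhoc+2$, the conclusion of the theorem would give $\frac12$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} R. Arratia, P. Baxendale, \emph{Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior}, Probab. Theory Related Fields 162, 411--429 (2015).

\bibitem{BU1} V. Betz, D. Ueltschi, \emph{Spatial random permutations and infinite cycles}, Comm. Math. Phys. 285, 469--501 (2009).

\bibitem{BU2} V. Betz, D. Ueltschi, \emph{Spatial random permutations with small cycle weights}, Probab. Theory Related Fields 149, 191--222 (2011); statements are numbered as in arXiv:0812.0569.

\bibitem{BU3} V. Betz, D. Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, Electron. J. Probab. 16, 1173--1192 (2011).

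\bibitem{BZ} L. V. Bogachev, D. Zeindler, \emph{Asymptotic statistics of cycles in surrogate-spatial permutations}, Comm. Math. Phys. 334, 39--116 (2015).

\bibitem{BP} E. Buffet, J. V. Pul\'e, \emph{Fluctuation properties of the imperfect Bose gas}, J. Math. Phys. 24, 1608--1616 (1983).

\bibitem{CD} S. Chatterjee, P. Diaconis, \emph{Fluctuations of the Bose--Einstein condensate}, J. Phys. A 47, 085201 (2014).

\bibitem{CK} M. Chevallier, W. Krauth, \emph{Off-diagonal long-range order, cycle probabilities, and condensate fraction in the ideal Bose gas}, Phys. Rev. E 76, 051109 (2007).

\bibitem{EP} D. Elboim, R. Peled, \emph{Limit distributions for Euclidean random permutations}, Comm. Math. Phys. 369, 457--522 (2019).

\bibitem{Fey} R. P. Feynman, \emph{Atomic theory of the $\lambda$ transition in helium}, Phys. Rev. 91, 1291--1301 (1953).

\bibitem{Kin} J. F. C. Kingman, \emph{Ergodic properties of continuous-time Markov processes and their discrete skeletons}, Proc. London Math. Soc. (3) 13, 593--604 (1963).

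\bibitem{KVZ} W. K\"onig, Q. Vogel, A. Zass, \emph{Off-diagonal long-range order for the free Bose gas via the Feynman--Kac formula}, arXiv:2312.07481.

\bibitem{Lan} P. T. Landsberg, \emph{Thermodynamics, with Quantum Statistical Illustrations}, Interscience (1961).

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press (1971).

\bibitem{Sun} W. Sun, \emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation}, arXiv:2607.04264.

\bibitem{Suto1} A. S\"ut\H o, \emph{Percolation transition in the Bose gas}, J. Phys. A 26, 4689--4710 (1993).

\bibitem{Suto2} A. S\"ut\H o, \emph{Percolation transition in the Bose gas: II}, J. Phys. A 35, 6995--7002 (2002).

\bibitem{Suto3} A. S\"ut\H o, \emph{Bose--Einstein condensation of interacting bosons: a two-step proof}, arXiv:2305.18959.

\end{thebibliography}

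\end{document}
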